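\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\gb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\begin{document}
\title{Lassalle's partition identity\\ by a change of insertion order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lassalle's partition identity by building the same permutations
point by point in two different orders. One order gives the sum over
partitions. The other gives the closed form, factor by factor. No generating
function or summation formula is needed. With other weights, the same count
leads to the more general identity of Lascoux and Lassalle.
\end{abstract}

\section{Notations}

This note gives a short proof of an identity that Lassalle conjectured
in~\cite{La1} and established in~\cite{La2}. We keep his notation.

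For a partition $\mu$ we write $|\mu|$ for the sum of its parts $\mu_i$,
$l(\mu)$ for their number, and $m_i(\mu)$ for the number of parts equal to
$i$. A set of $n=|\mu|$ points has $n!/z_\mu$ permutations of cycle type
$\mu$, where
\[z_\mu=\prod_{i\ge1} i^{m_i(\mu)}\,m_i(\mu)!\,.\]
The symbol $\gb{\mu}{r}$ counts the $r$-subsets of the Ferrers diagram of
$\mu$ that meet every row. Given a permutation of type $\mu$, it therefore
also counts the $r$-subsets that meet every cycle.

We put $(X)_0=1$ and $(X)_k=X(X+1)\cdots(X+k-1)$, so that
\begin{equation}\label{bin}
\frac{(X)_k}{k!}=\binom{X+k-1}{k}=(-1)^k\binom{-X}{k}.
\end{equation}
A binomial coefficient with negative lower index is zero.

\section{The result}

The classical formula
\begin{equation}\label{classical}
\sum_{|\mu|=n}\frac{X^{l(\mu)}}{z_\mu}=\binom{X+n-1}{n}
\end{equation}
amounts to the case $r=n$, $s=1$ of the following statement, which is
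Th\'eor\`eme~1 of~\cite{La2}.

\begin{theo}[Lassalle]
For an indeterminate $X$ and all integers $n,r,s\ge1$,
\begin{multline}\label{main}
\sum_{|\mu|=n}\gb{\mu}{r}\frac{X^{l(\mu)-1}}{z_\mu}
\sum_{i=1}^{l(\mu)}(\mu_i)_s\\
=(s-1)!\binom{n+s-1}{n-r}
\left[\binom{X+r+s-1}{r}-\binom{X+r-1}{r}\right].
\end{multline}
Equivalently,
\begin{multline*}
\sum_{|\mu|=n}(-1)^{r-l(\mu)}\gb{\mu}{r}\frac{X^{l(\mu)-1}}{z_\mu}
\sum_{i=1}^{l(\mu)}(\mu_i)_s\\
=(s-1)!\binom{n+s-1}{n-r}\left[\binom{X}{r}-\binom{X-s}{r}\right].
\end{multline*}
\end{theo}

To pass from one form to the other, replace $X$ by $-X$, multiply by
$(-1)^{r-1}$ and use~\eqref{bin}. Both sides vanish for $r>n$, so we assume
$r\le n$.

Lassalle~\cite{La2} uses the Chu--Vandermonde formula to turn the right-hand
side into a double sum, and generalizes the resulting identity with symmetric
functions. He concludes either by a trivariate generating function or,
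following Eisenk\"olbl, by reduction to the case $s=1$. Eisenk\"olbl's
separate proof~\cite{Ei} passes to compositions, applies Chu--Vandermonde
repeatedly, and ends with a generating function. Theorem~1 is also contained
in the identity of Lascoux and Lassalle, proved with $\lambda$-rings
in~\cite{LL} and with formal series by Jouhet and Zeng~\cite{JZ}.

The closest earlier work is combinatorial. Simion proved the case $s=1$ by
counting permutations in two ways (see~\cite[p.~461]{La1}). Jouhet, Lass and
Zeng~\cite[Section~3]{JLZ} treat a more general left-hand side, using
permutations with a marked point in every cycle and removing and reinserting
unmarked points. We use both of these devices. Their count is split according
to the numbers of marked and unmarked points in a distinguished cycle. It thus
ends in a double sum, which must still be evaluated to reach~\eqref{main}.
Zeng~\cite{Ze} has also published a bijective proof of Lassalle's identity. We
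were unable to consult that note, so our comparison does not cover it and we
claim no priority over it.

The simplification comes from treating $(\mu_i)_s$ as the number of ways to
insert $s$ \emph{extra points} into a cycle, and then placing these points
\emph{first} instead of last. The length of the distinguished cycle never
enters the second count, and no sum is left to evaluate.

Section~3 recalls how insertion works, and Section~4 proves Theorem~1.
Section~5, which that proof does not use, extends the count to the identity of
Lascoux and Lassalle.

\section{The method}

To \emph{insert} a new point in a permutation written in cycles, we either put
it immediately after an existing point or let it open a cycle of its own.
Erasing the point recovers the old permutation. Hence, \emph{whatever order is
fixed on a finite set, inserting its points in that order produces each of its
permutations exactly once}. Insertion never merges or splits cycles.

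\begin{lem}
In a given permutation, select some cycles, of total length $m\ge0$. Insert
$b$ new points in a fixed order, leaving the unselected cycles untouched. If
each newly opened cycle has weight $X$, the outcomes have total weight
$(X+m)_b$. If no cycle may be opened, there are $(m)_b$ outcomes.
\end{lem}

\begin{proof}
After $k$ insertions, the next point can follow any of $m+k$ points or open a
cycle. This gives a factor $X+m+k$ in the first case and $m+k$ in the second.
\end{proof}

All this is classical. The construction is the Chinese restaurant of Dubins
and Pitman~\cite[Section~3.1]{Pi}, and the Lemma is a form of the Foata--Strehl
count of injections by cycles~\cite{FS}, also used in~\cite{JLZ}. Starting
from the empty permutation, it gives~\eqref{classical}.

\section{The proof}

\begin{proof}[Proof of Theorem 1]
Take disjoint sets $N$ and $S$ with $|N|=n$ and $|S|=s$. Consider the pairs
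$(R,\sigma)$, where $R$ is an $r$-subset of $N$ and $\sigma$ is a permutation
of $N\cup S$, such that
\begin{itemize}
\item[(a)] one cycle of $\sigma$ contains all of $S$;
\item[(b)] every cycle of $\sigma$ meets $R$.
\end{itemize}
Weight a pair by a factor $X$ for each cycle disjoint from $S$, and let $W$ be
the total weight.

\medskip
\noindent\emph{First order: $N$, then $S$.}
By (b), no point of $S$ may open a cycle, and by (a) they all join the same
one. So we choose a permutation of $N$, of some type $\mu$, then a set $R$
meeting all its cycles, then one of these cycles, and we insert $S$ into that
cycle. This gives
\[W=\sum_{|\mu|=n}\frac{n!}{z_\mu}\gb{\mu}{r}X^{l(\mu)-1}
\sum_{i=1}^{l(\mu)}(\mu_i)_s .\]

\noindent\emph{Second order: $S$, then $R$, then $N\setminus R$.}
Choose $R$, in one of $\binom nr$ ways.
\begin{enumerate}
\item Condition (a) says that the points of $S$ form a single cycle. There are
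$(s-1)!$ such cycles.
\item The points of $R$ go anywhere, except that by (b) at least one must join
the cycle of $S$. By the Lemma, all insertions together weigh $(X+s)_r$, and
those avoiding this cycle weigh $(X)_r$. This leaves $(X+s)_r-(X)_r$.
\item Every cycle now meets $R$, so (b) holds at the end exactly when no point
of $N\setminus R$ opens a cycle. There are $(r+s)_{n-r}$ such insertions.
\end{enumerate}
Therefore
\[W=\binom nr\,(s-1)!\,\bigl[(X+s)_r-(X)_r\bigr]\,(r+s)_{n-r}.\]

Divided by $n!$, the first expression for $W$ is the left-hand side
of~\eqref{main}. The second becomes
\[(s-1)!\;\frac{(r+s)_{n-r}}{(n-r)!}\;\frac{(X+s)_r-(X)_r}{r!},\]
which is the right-hand side.
\end{proof}

For example, let $N=\{1,\dots,5\}$, $S=\{a,b\}$, $R=\{1,2,3\}$ and
$\sigma=(a\,4\,1\,b)(2\,5\,3)$. The two constructions of this pair are
\[(4\,1)(2\,5\,3)\to\sigma
\qquad\text{and}\qquad
(a\,b)\to(a\,1\,b)(2\,3)\to\sigma .\]

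\section{Motivations and an extension}

Theorem~1 arose from Lassalle's work on shifted Jack polynomials, which also
led him to a stronger statement~\cite[Conjecture~2]{La2}. Lascoux and
Lassalle~\cite{LL} proved it and asked for a bijective proof. Dropping
condition (a) gives a combinatorial proof, at the cost of one
inclusion--exclusion.

Let $u,X_0,X_1,X_2,\dots$ be indeterminates. For $s,k\ge0$ put
\[P_{sk}=\sum_{|\nu|=s}\gb{\nu}{k}\frac{X_\nu}{z_\nu},
\qquad X_\nu=\prod_{i=1}^{l(\nu)}X_{\nu_i}.\]
Thus $P_{00}=1$, and $P_{sk}=0$ for $k>s$.

\begin{theo}[Lascoux--Lassalle]
For all integers $n,r\ge1$,
\begin{multline*}
\sum_{|\mu|=n}\frac{(-1)^{r-l(\mu)}}{z_\mu}\gb{\mu}{r}
\prod_{i=1}^{l(\mu)}\Biggl(\sum_{p\ge0}u^p\,\frac{(\mu_i)_p}{p!}\,X_p\Biggr)\\
=\sum_{s\ge0}u^s\binom{n+s-1}{n-r}\sum_{k=0}^{r}\binom{X_0-s}{r-k}P_{sk}.
\end{multline*}
\end{theo}

\begin{proof}
Again we may assume $r\le n$. Fix $s\ge0$ and consider the pairs $(R,\sigma)$
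of Section~4, subject to (b) alone. A cycle containing exactly $p$ points of
$S$ now contributes a factor $-X_p$ to the weight. Let $W'$ be the total
weight.

In the first order, a permutation of $N$ of type $\mu$ receives $p_i$ points
of $S$ in its $i$-th cycle, with $\sum_i p_i=s$. This can happen in
$s!\prod_i\bigl((\mu_i)_{p_i}/p_i!\bigr)$ ways. So $W'$ is $(-1)^r\,n!\,s!$
times the coefficient of $u^s$ on the left-hand side.

In the second order, we choose $R$ and then a permutation of $S$, of some type
$\nu$. Its cycles contribute $(-1)^{l(\nu)}X_\nu$, and each of them must
receive a point of $R$. Let $J$ be a set of these cycles, of total length
$\nu_J$. By the Lemma and~\eqref{bin}, the insertions of $R$ avoiding $J$
weigh
\[(-X_0+s-\nu_J)_r=(-1)^r\,r!\binom{X_0-s+\nu_J}{r}.\]
By inclusion--exclusion, the total weight obtained from this permutation after
inserting $R$ is $(-1)^r\,r!\,X_\nu$ times
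\[\sum_J(-1)^{l(\nu)-|J|}\binom{X_0-s+\nu_J}{r}
=\sum_{k=0}^r\binom{X_0-s}{r-k}\gb{\nu}{k}.\]
These two sums agree because each is the coefficient of $q^r$ in
\[(1+q)^{X_0-s}\prod_{i=1}^{l(\nu)}\bigl((1+q)^{\nu_i}-1\bigr).\]
As before, $N\setminus R$ contributes $(r+s)_{n-r}$. Since $S$ has $s!/z_\nu$
permutations of type $\nu$, we get
\[W'=(-1)^r\,r!\,s!\binom nr(r+s)_{n-r}
\sum_{k=0}^r\binom{X_0-s}{r-k}P_{sk}.\]
This is $(-1)^r\,n!\,s!$ times the coefficient of $u^s$ on the right-hand
side.
\end{proof}

In both theorems, then, the factor $\binom{n+s-1}{n-r}$ has the same origin:
the $n-r$ points of $N\setminus R$ are inserted last, among $r+s$ points
already in place.

\end{document}
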